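\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\eps}{\varepsilon}

\title[Linearization and classification of quotients]{Linearization and classification of quotients by finite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the quotients $\R^n/G$ by finite orthogonal groups up to PL homeomorphism, and we show that the normalizer of a finite group $H$ generated by reflections and rotations acts linearly on $\R^n/H$. The proofs do not use the classification of such groups $H$.
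\end{abstract}
\maketitle

\section{Introduction}

An orthogonal transformation of $\R^n$ is a \emph{reflection} if its fixed space has codimension one, and a \emph{rotation} if it has codimension two. A finite group generated by such transformations is a \emph{reflection-rotation group}, and a \emph{rotation group} if rotations suffice. Extending work of Mikha\^ilova \cite{Mi}, Lange \cite{La16} proved that the reflection-rotation groups are exactly the finite groups $G<\Or_n$ for which $\R^n/G$ is piecewise linearly (PL) homeomorphic to $\R^n$ or to a half space. Here we treat all finite groups. Let $G_{\rot}\triangleleft G$ be the subgroup generated by the rotations in $G$.

\begin{main}\label{A}
For every finite group $G<\Or_n$ there is a finite group $\bar G<\Or_n$ without rotations, unique up to conjugation, such that $\R^n/G$ is PL homeomorphic to $\R^n/\bar G$. The group $\bar G$ is isomorphic to $G/G_{\rot}$, and it contains a reflection if and only if $G$ does.
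\end{main}

Lange's theorem is the case in which $\bar G$ is trivial or generated by one reflection. The group $\bar G$ comes from the following equivariant version of his theorem.

\begin{main}\label{B}
Let $H<\Or_n$ be a reflection-rotation group and let $G<\Or_n$ be a compact group with $H\triangleleft G$, for instance the normalizer of $H$. If $H$ contains no reflection, then there are a representation $\alpha\colon G\to\Or_n$ with kernel $H$ and an $\alpha$-equivariant homeomorphism $\R^n/H\to\R^n$. Otherwise the same holds with the targets $\Or_{n-1}$ and $\R^{n-1}\times\R_{\geq0}$. For finite $G$ the choices can be made so that the homeomorphism is PL.
\end{main}

In the language of \cite[Sect.~5.1]{La16}, the PL linearization principle applies to every normal rotation subgroup of a finite group. In \cite{La16} this is shown for $n\leq4$ (see also \cite[Thm.~5.5]{MS}) and for several explicit families. Theorems \ref{A} and \ref{B} are real counterparts of the theorems of Prill \cite{Pr} and Chevalley \cite{Ch} on complex quotients.

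The proof in \cite{La16} goes through the classification of reflection-rotation groups \cite{LM} and uses the generalized Poincar\'e conjecture. The problem of avoiding the classification is raised in \cite[Sect.~7]{La16}. We use neither of these tools, nor Lange's theorem itself, and so we also solve this problem. The main property of $\Sp^{n-1}/H$ that we need is that its cone angles are at most $2\pi$. We call a closed connected normal pseudomanifold glued from spherical simplices a \emph{positively curved complex} if it has this property (see Section \ref{s:complexes}).

\begin{main}\label{C}
Let $X$ be a positively curved complex of dimension $n-1\geq2$ and let $\Lambda$ be a group of simplicial isometries of $X$. Then there are finite groups $\Gamma\triangleleft\tilde\Lambda<\Or_n$ with $\tilde\Lambda/\Gamma\cong\Lambda$ and a $\Lambda$-equivariant PL homeomorphism from the open cone $CX$ to $\R^n/\Gamma$. The group $\Gamma$ contains no reflections or rotations. It is isomorphic to the fundamental group of the complement of the codimension three skeleton of $X$.
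\end{main}

To prove this we thicken the simplices of $X$ to handles, construct an orbifold metric with positive curvature operator on the result, and apply the theorem of B\"ohm and Wilking \cite{BW}. The metric is locally a warped product, and the thickness of each handle is a concave function on its simplex.

This construction is related to the conjecture that nonnegatively curved polyhedral spaces can be smoothed to orbifolds. Lebedeva, Matveev, Petrunin and Shevchishin \cite{LMPS} state it and treat dimension three, and they already smooth an edge at a concave scale. There is also a work on smoothing polyhedral spaces by Bamler and Cabezas-Rivas \cite{BC}, which we know only from its citation in \cite{FLS}. It may overlap with Theorem \ref{C}, and we claim no priority for the existence of smoothings as such. What our application requires is control of the PL structure and of the group action. Lemma \ref{l:fill} is a variant of results of Schulze and Simon \cite{SS} and Deruelle \cite{De}, and follows their idea of running the Ricci flow out of a cone.

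The uniqueness in Theorem \ref{A} fails for general homeomorphisms. By the double suspension theorem, $\R^2\times\R^4/P$ is homeomorphic to $\R^6$ for the binary icosahedral group $P$. The quotients that are topological manifolds are determined in \cite{La19}.

\section{Notation}

We call a finite subgroup of $\Or_n$ \emph{small} if it contains neither reflections nor rotations. Orbifolds are smooth and effective, and an orbifold is \emph{small} if its local groups are. The unit ball and unit sphere in $\R^m$ are $\B^m$ and $\Sp^{m-1}$. The open and closed cones over a compact polyhedron $Q$ are $CQ$ and $\bar CQ$, and both are a point if $Q$ is empty. The PL structure of $\R^n/G$ is the one for which the projection is PL \cite[Sect.~3]{La16}. For a simplex $S$ we write $\mathring S$ for its interior, $i\in S$ if $i$ is a vertex, and $T<S$ if $T$ is a proper face.

\section{Preliminaries}

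\subsection{Spherical complexes}\label{s:complexes}

A spherical simplex $S$ is the set of unit vectors in a simplicial cone spanning a Euclidean space $E_S$. For $T<S$ let $E_{S/T}$ be the orthogonal complement of $E_T$ in $E_S$. Projecting the cone to $E_{S/T}$ defines a spherical simplex $S/T$.

Let $X$ be a finite simplicial complex of dimension $n-1$, glued isometrically from spherical simplices. The \emph{link} $L_T$ of a simplex $T$ is the complex formed by the $S/T$ with $S>T$. Thus $L_\emptyset=X$, and the link of $S/T$ in $L_T$ is $L_S$. We write $m(T)$ for the codimension of $T$, with $m(\emptyset)=n$. We call $X$ a \emph{positively curved complex} if all maximal simplices have dimension $n-1$ and, for all $T$ including $\emptyset$, the link $L_T$
\begin{itemize}
\item consists of two points if $m(T)=1$,
\item is a circle of length at most $2\pi$ if $m(T)=2$,
\item is connected if $m(T)\geq3$.
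\end{itemize}
These conditions pass to links.

\subsection{Smooth triangulations}\label{s:triang}

A homeomorphism from a polyhedron to a manifold is a \emph{smooth triangulation} if it is a smooth embedding on each closed simplex of some triangulation. An orbifold structure on a compact polyhedron is \emph{compatible} if, for some triangulation, each closed simplex lifts to a smooth embedding into a chart, with constant isotropy along its interior.

Let $\Gamma\triangleleft\tilde\Lambda$ be finite groups of diffeomorphisms of a compact manifold $M$. An equivariant smooth triangulation $Q\to M$ induces a compatible orbifold structure on $Q/\Gamma$. Conversely, suppose that the orbifold $M/\Gamma$ is compatible with a polyhedral structure on which $\tilde\Lambda/\Gamma$ acts by PL maps. Lifting the simplices of an invariant subdivision then gives a $\tilde\Lambda$-equivariant smooth triangulation $Q\to M$ which induces that structure.

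\begin{lem}\label{l:cone}
Let $f\colon Q\to\Sp^{m-1}$ be a smooth triangulation that is equivariant for a finite subgroup of $\Or_m$. Then $f$ extends to an equivariant smooth triangulation $\bar CQ\to\B^m$, and $CQ$ is equivariantly PL homeomorphic to $\R^m$.
\end{lem}

\begin{proof}
After a barycentric subdivision the vertices of each simplex are invariantly ordered. The associated edgewise subdivisions are invariant, become arbitrarily fine, and have only finitely many shapes of simplices. Hence the simplexwise linear interpolations $f'\colon Q\to\B^m$ of $f$ are equivariant and converge to $f$ in the piecewise $C^1$ sense \cite[\S9]{Mu}. Fix a smooth $\chi\colon[0,1]\to[0,1]$ with $\chi=0$ on $[0,\frac12]$ and $\chi(1)=1$, and set
\[
\Phi(sx)=s\bigl((1-\chi(s))f'(x)+\chi(s)f(x)\bigr).
\]
On $\{s\geq\frac18\}$ this is piecewise $C^1$ close to the embedding $sx\mapsto sf(x)$. So it is an embedding there, nondegenerate on each simplex, if the subdivision is fine \cite[Thm.~8.8]{Mu}. On $\{s\leq\frac12\}$ it is linear on the cone over each simplex. Since $|\Phi(sx)|/s$ is close to $1$, scaling shows that $\Phi$ is injective and nondegenerate everywhere. It maps onto $\B^m$ because $f$ is not null-homotopic. For the same reasons $sx\mapsto sf'(x)$ is a PL homeomorphism $CQ\to\R^m$.
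\end{proof}

\subsection{Curvature}

We write $\Rm>\kappa$ if all eigenvalues of the curvature operator exceed $\kappa$, the unit sphere having $\Rm=1$. The condition is void in dimensions at most one. The curvature operator of a warped product $g+w^2h$ on $Y\times L$ is block diagonal. Its blocks on $\bigwedge^2TY$, $TY\otimes TL$ and $\bigwedge^2TL$ are
\begin{equation}\label{e:warp}
\Rm(g),\qquad -w^{-1}\nabla^2w\otimes\mathrm{id},\qquad w^{-2}\bigl(\Rm(h)-|\nabla w|^2\bigr).
\end{equation}
We say that a pair $(g,w)$ with $w>0$ has \emph{type} $(\kappa,\kappa')$ if
\begin{equation}\label{e:type}
\Rm(g)>\kappa,\qquad \nabla^2w<-\kappa wg,\qquad |\nabla w|^2+\kappa w^2<\kappa'.
\end{equation}
In this case $\Rm(h)\geq\kappa'$ implies $\Rm(g+w^2h)>\kappa$. Conversely, if the last inequality holds for a $2$-sphere $h$ of curvature $\kappa'$, then \eqref{e:type} holds.

\begin{lem}\label{l:concave}
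Let $u$ be a positive, smooth, concave function on a convex Euclidean cone. Suppose that $u$ is homogeneous of degree one and that $|Du|^2\leq\kappa'$. Then the round metric $g$ and the restriction of $u$ to the unit sphere form a pair of type $(\kappa,\kappa')$ for every $\kappa<1$.
\end{lem}

\begin{proof}
On the sphere we have $\nabla^2u=D^2u-ug$ and $|\nabla u|^2+u^2=|Du|^2$.
\end{proof}

The next result is \cite[Thm.~1]{BW} in the orbifold version stated there (cf.\ \cite[Prop.~5.2]{BW}). In dimension two a small orbifold is a manifold, and the result is due to Hamilton \cite{Ha88}.

\begin{thm}\label{t:BW}
On a closed connected small Riemannian orbifold $L$ of dimension $m-1\geq2$ with $\Rm>0$, the normalized Ricci flow preserves $\Rm>0$ and converges smoothly to a metric of constant curvature. Up to scaling the limit is $\Sp^{m-1}/\Gamma$ with $\Gamma<\Or_m$ finite.
\end{thm}

The flow preserves isometries. So the lifts of a finite isometry group $\Lambda$ of $L$ form a finite group $\tilde\Lambda<\Or_m$ with $\tilde\Lambda/\Gamma=\Lambda$. Moreover $\Gamma$ is small, because for $m\geq3$ a reflection or rotation fixes a point of $\Sp^{m-1}$ and would appear in a local group.

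\section{The uniqueness part}

We use de Rham's theorem that two orthogonal representations of a finite group are isomorphic if they are equivariantly PL homeomorphic \cite{dR,Ro}.

\begin{lem}\label{l:unique}
Let $G,G'<\Or_n$ be finite groups without rotations. If there is a PL homeomorphism $f\colon\R^n/G\to\R^n/G'$, then $G$ and $G'$ are conjugate.
\end{lem}

\begin{proof}
Two distinct reflections have a rotation as their product. So if $G$ contains a reflection $s$, then $s$ is central and $G=G_0\times\langle s\rangle$ with $G_0<\Or_{n-1}$ small. Consider the union of those $(n-1)$-simplices of $\R^n/G$ which lie in only one $n$-simplex. It is a PL invariant. It equals $\R^{n-1}/G_0$ in the case just described and is empty otherwise. We may therefore assume that $G$ and $G'$ are small.

The set $\Omega\subset\R^n$ on which $G$ acts freely has a complement of codimension at least three. Hence $\Omega$ is simply connected and $\pi_1(\Omega/G)=G$. If the contractible space $\R^n/G$ is a PL manifold, general position gives $G=1$. Applying this to the isotropy groups, we see that $\Omega/G$ is the set of PL manifold points of $\R^n/G$. So $f$ lifts to a homeomorphism $\Omega\to\Omega'$ that is equivariant for an isomorphism $G\to G'$.

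Triangulate so that $f$ and the two projections are simplicial. The lift is linear on each open $n$-simplex and extends to its closure. These extensions agree, because any two $n$-simplices with a common face are connected through $(n-1)$-simplices containing that face, and the interiors of $(n-1)$-simplices lie in $\Omega$. The same applies to $f^{-1}$. We obtain an equivariant PL homeomorphism of $\R^n$, and de Rham's theorem applies.
\end{proof}

\section{Methods for the existence part}

\subsection{Filling a link}

\begin{lem}\label{l:fill}
Let $(L,h)$ be a circle of length less than $2\pi$, or a closed connected small Riemannian orbifold of dimension at least two with $\Rm>1$. Put $m=\dim L+1$. Let $\Lambda$ be a finite group of isometries of $L$ and let $0<r_0<\pi/2$. Then there is a Riemannian orbifold $D$ with $\Rm\geq1$ and an isometric action of $\Lambda$ such that
\begin{enumerate}
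\item a neighborhood of $\partial D$ is equivariantly isometric to $(r_0-\eps,r_0]\times L$ with the metric $dr^2+\sin^2(r)h$,
\item $D$ is equivariantly diffeomorphic to $\B^m/\Gamma$, where $\Gamma$ is small, $\Gamma\triangleleft\tilde\Lambda<\Or_m$ and $\tilde\Lambda/\Gamma=\Lambda$.
\end{enumerate}
\end{lem}

The proof uses the following facts about the Ricci flow in dimension $m$.

\begin{enumerate}
\item[(R1)] Suppose a complete metric has bounded curvature, $\Rm\geq0$, and unit balls of volume at least $v$. Then its Ricci flow exists on $[0,\tau]$ and satisfies $0\leq\Rm\leq C/t$, where $\tau,C>0$ depend only on $m$ and $v$ \cite[Thm.~2]{BCW}. It preserves isometries by uniqueness \cite{CZ}.
\item[(R2)] Suppose in addition that at time $0$ a ball $B(x,R)$ has volume at least $vR^m$ and satisfies $|\nabla^j\Rm|\leq A_jR^{-2-j}$ for all $j\geq0$. Then $|\nabla^j\Rm|(x,t)\leq C_jR^{-2-j}$ for $t\leq\min(\tau,\eps R^2)$, where $\eps,C_j>0$ depend only on $m$, $v$ and the $A_i$. This is pseudolocality \cite[Thm.~1.2]{Lu} combined with Shi's local estimates in the form \cite[Thm.~3.29]{MT}.
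\item[(R3)] For a Ricci flow with $\Rm\geq0$ on a connected manifold there are times at which the kernel of $\Rm$ is a parallel subbundle \cite[\S8]{Ha86}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{l:fill}]
If $m\geq3$, we use Theorem \ref{t:BW} to replace $L$ by its universal cover and $\Lambda$ by the group of lifts, and we divide by the deck group at the end. The deck group will be small by the remark after that theorem. So let $L$ be a sphere. Everything below is $\Lambda$-invariant.

Call $c>0$ \emph{attained} if there is a compact connected Riemannian $\Lambda$-manifold with $\Rm>0$ which near its boundary is
\[
\bigl((r_1-\eps,r_1]\times L,\ dr^2+F(r)^2h\bigr),\qquad F'(r_1)>c.
\]
We first show that $1$ is attained. For $m=2$ a small round disc does this, so let $m\geq3$ in Steps 1--3.

\emph{Step 1: some $c$ is attained.} By Theorem \ref{t:BW} and rescaling there is a smooth path $h_s$ of metrics with $\Rm\geq1$ that has constant curvature $1$ for $s\leq0$ and equals $h$ for $s\geq1$. Choose a concave $F$ with $F=\sqrt r$ for $r\geq2$ such that $dr^2+F^2h_0$ is a smooth metric on $\R^m$ with $\Rm>0$. Consider
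\[
dr^2+F^2h_{\eps\log(r/2)}.
\]
For $r\geq2$ the level sets of $r$ have shape operator $(1+O(\eps))/2r$. By the Riccati, Gauss and Codazzi equations, the radial block of $\Rm$ is $(1+O(\eps))/4r^2$, the tangential block is at least $1/2r$, and the mixed terms are $O(\eps r^{-3/2})$. So $\Rm>0$ for small $\eps$. Now truncate at a large radius.

Let $c_*$ be the supremum of the attained numbers. Suppose that $c_*\leq1$, and put $g_C=dr^2+c_*^2r^2h$. By \eqref{e:warp}, $\Rm(g_C)$ vanishes on $\partial_r\wedge TL$ and is at least $\theta r^{-2}$ on $\bigwedge^2TL$, for some $\theta>0$.

\emph{Step 2: there is a complete connected $\Lambda$-manifold $(M,g)$ with $\Rm>0$ which outside a compact set is $(R_0,\infty)\times L$, with}
\begin{equation}\label{e:decay}
|\nabla^j(g-g_C)|=O(r^{-2-j})\qquad(j\geq0).
\end{equation}
Here norms and derivatives refer to $g_C$. Take attained numbers $c_i\to c_*$. Extend the corresponding functions $F$ concavely so that eventually $F'=c_i$, and scale down. This gives complete manifolds $(M_i,g_i)$ with $\Rm\geq0$. Each is the union of $([1,\infty)\times L,\,dr^2+c_i^2r^2h)$ and a compact set of diameter at most $3$. By the Bishop--Gromov inequality all $R$-balls have volume at least $vR^m$, with $v>0$ independent of $i$.

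By (R1) the Ricci flows $g_i(t)$ exist on a common interval $[0,\tau]$. By (R2) they satisfy $|\nabla^j\Rm|\leq C_jr^{-2-j}$ for $r\geq R_0$ and all $t\le\tau$, with constants independent of $i$. Integrating the flow equation bounds $g_i(t)-g_i$ uniformly as in \eqref{e:decay}. In particular the injectivity radii at a fixed point of $\{r=2R_0\}$ are bounded below. By Hamilton's compactness theorem \cite{Ha95}, a subsequence of the flows based at this point converges to a complete flow $(M,g(t))$, $0<t<\tau$, with $\Rm\geq0$.

The group moves the base points by bounded distances. So by the Arzel\`a--Ascoli theorem the actions and the embeddings of $(R_0,\infty)\times L$ subconverge as well. The complement of the limit embedding is bounded, since distances do not increase along the flows. Thus every $g(t)$ satisfies \eqref{e:decay}.

Let $g=g(t)$ at a time given by (R3), and suppose that the kernel of $\Rm(g)$ is nonzero. The metrics $R^{-2}g$ on $\{R<r<3R\}$ converge to $g_C$ as $R\to\infty$. In the limit we find a nonzero bivector $\partial_r\wedge e$ whose parallel translates all lie in $\partial_r\wedge TL$. Translate it in a direction $u\in TL$ independent of $e$. Its covariant derivative then has the component $r^{-1}u\wedge e\neq0$ in $\bigwedge^2TL$, which is absurd. So $\Rm(g)>0$.

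\emph{Step 3: a number larger than $c_*$ is attained.} Let $k$ be a symmetric $2$-tensor on $M$ that equals $(r^2+r^{3/2})h$ for large $r$, and let $\eta>0$ be small. For large $r$ we have
\[
g_C+\eta k=dr^2+F_\eta^2h,\qquad F_\eta^2=(c_*^2+\eta)r^2+\eta r^{3/2},
\]
\[
-\frac{F_\eta''}{F_\eta}=\frac{2(c_*^2+\eta)\eta r^{3/2}+3\eta^2r}{16F_\eta^4}.
\]
Regard curvature tensors $\mathcal R$ as quadratic forms on bivectors, measured by $g_C$. They depend smoothly on the $2$-jet of the metric, so scaling and \eqref{e:decay} give
\[
\mathcal R(g+\eta k)=\mathcal R(g)+\bigl[\mathcal R(g_C+\eta k)-\mathcal R(g_C)\bigr]+O(\eta r^{-4}).
\]
The bracket is block diagonal. It is at least $\theta'\eta r^{-5/2}$ on $\partial_r\wedge TL$ and at least $-C\eta r^{-2}$ on $\bigwedge^2TL$, with $\theta',C>0$ independent of $\eta$. Fix $A$ with $A\theta>C+1$. For $\eta\leq1/A$ we have
\[
\mathcal R(g)\geq A\eta\,\mathcal R(g)=A\eta\,\mathcal R(g_C)+O(\eta r^{-4}).
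\]
Hence $\mathcal R(g+\eta k)>0$ outside a compact set that does not depend on $\eta$. On this set the same holds for small $\eta$, because $\Rm(g)>0$.

Fix such an $\eta$ with $c_*^2+\eta<\Rm(h)$. Then $\mathcal R(g_C+\eta k)\geq\theta'\eta r^{-5/2}$ for large $r$. Cut off $g-g_C$ on $\{R\leq r\leq2R\}$. On this annulus the resulting curvature is $\mathcal R(g_C+\eta k)+O(R^{-4})$, which is positive for large $R$. Since $F_\eta'\to(c_*^2+\eta)^{1/2}$, this contradicts the definition of $c_*$. So $1$ is attained, by a manifold $D_0$, say.

\emph{Step 4: conclusion.} Extend the function $F$ of $D_0$ to $[r_1,\infty)$ with $F'>0>F''$. The resulting complete noncompact manifold has positive sectional curvature. It therefore carries a smooth function $q_0$ with positive definite Hessian \cite[Thm.~1]{GW}, which we average over $\Lambda$. Let $\psi(r)$ vanish on $D_0$ and satisfy $\psi',\psi''>0$ for $r>r_1$. Let $\chi$ be a cutoff that is $1$ up to $r=r_1+1$ and $0$ for $r\geq r_1+2$. For small $\eps$ the invariant proper function $\psi+\eps\chi q_0$ has positive definite Hessian. So its only critical point is a nondegenerate minimum. By the equivariant Morse lemma and the gradient flow, its sublevel set bounded by $\{r=r_1+3\}$ is equivariantly diffeomorphic to a ball with a linear action. The same then holds for $D_0$.

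Finally scale $D_0$ down until $\Rm>1$ and $F(r_1)<\sin r_0$. At $r_1$ we then have $F''<-F$ and $1<F'^2+F^2<\Rm(h)$. Continue $F$ instead with $F''\leq-F$ and $F'>0$, so that $F'^2+F^2$ is nonincreasing. By making $F''$ very negative on a short interval, let this quantity drop to exactly $1$ while still $F<\sin r_0$, and keep it constant afterwards. From then on $F$ is a translate of the sine, and we stop when $F=\sin r_0$. By \eqref{e:warp} the enlarged manifold has $\Rm\geq1$.
\end{proof}

\subsection{Tubes around simplices}

For the rest of this section $X$ is a positively curved complex and $S,T$ are nonempty simplices. We describe the constructions for $X$, but carry them out in all links of $X$ as well, with the same constants.

On the ray through each vertex $i$ choose the vector $v_i$ of length $\ell$, and write points of $CX$ as $x=\sum x_iv_i$. In a link we use the projections of the $v_i$. So the projection $E_S\to E_{S/T}$ forgets the coordinates $x_i$ with $i\in T$. Let $E_S^+\subset E_S$ be the set where all coordinates are positive. Fix a smooth probability density $\phi$ supported in $[1,2]$ and put
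\[
\rho_S(y)=\int\min_{i\in S}(t_iy_i)\prod_{i\in S}\phi(t_i)\,dt_i,\qquad y\in E_S^+.
\]
This function is concave and homogeneous of degree one, and $\min y_i\leq\rho_S\leq2\min y_i$. The substitution $u_i=t_iy_i$ shows that it is smooth. If $T<S$ and $y_i\geq2y_j$ for all $i\in T$ and $j\notin T$, then $\rho_S(y)$ is the value of $\rho_{S/T}$ at the projection of $y$. We fix $\ell$ so large that all these functions are $1$-Lipschitz.

For $m(S)\geq1$ and a constant $a>0$ let
\[
Y_S=\{(y,w)\in E_S^+\times[0,\infty): |y|^2+w^2=1,\ w<a\rho_S(y)\}.
\]
It carries the round metric $g_{Y_S}$ and the functions $\rho_S$, $w_S=w$ and $\sigma_S=w_S/\rho_S$. Its boundary is $\mathring S$, with the round metric $g_S$. We denote its interior by $Y_S^+$. For $m(S)=0$ we put $U_S=Y_S=\mathring S$ and $w_S=\sigma_S=0$.

\begin{lem}\label{l:tubes}
For sufficiently small $a$ the following hold.
\begin{enumerate}
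\item For $m(S)\geq1$ the map $(y,w,\xi)\mapsto y+w\xi$ identifies $Y_S\times L_S$, with $L_S$ collapsed over each point of $\mathring S$, with an open set $U_S\subset X$. The metric of $X$ there is $g_{Y_S}+w_S^2g_{L_S}$.
\item $U_S$ and $U_T$ are disjoint unless one of $S,T$ is a face of the other.
\item If $T<S$, then $U_T\cap U_S=Y_T^+\times U_{S/T}$. This is the part of $U_S$ over an open subset $Y_T^+\times Y_{S/T}$ of $Y_S$, on which
\[
g_{Y_S}=g_{Y_T}+w_T^2g_{Y_{S/T}},\quad w_S=w_Tw_{S/T},\quad\rho_S=w_T\rho_{S/T},\quad\sigma_S=\sigma_{S/T}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $R>S$ be a simplex and $\xi\in R/S$. The coordinates of $w\xi$ in $E_R$ are $O(w)$, and those outside $S$ are nonnegative. Also $w<2a\min y_i$. So for small $a$ the point $x=y+w\xi$ satisfies
\begin{equation}\label{e:dominant}
x_i>2x_j\geq0\qquad(i\in S,\ j\notin S).
\end{equation}
In particular it lies in $R$ and in the open star of $S$. This gives (1) and (2).

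For (3) let $x=y+w\xi\in U_T$ lie in the open star of $S$. Then $w>0$, and $\xi=y'+w'\xi'$ with $y'\in E_{S/T}$ and $\xi'\in L_S$. The components of $x$ in $E_S$ and normal to $E_S$ are $y+wy'$ and $ww'\xi'$. The coordinates of $y+wy'$ outside $T$ are those of $wy'$. If they are positive, then the coordinates in $T$ are more than twice as large, by $|y'|\leq1$ and \eqref{e:dominant} for $T$. So $y+wy'\in E_S^+$ if and only if $y'\in E_{S/T}^+$, and then $\rho_S(y+wy')=w\rho_{S/T}(y')$. All claims follow.
\end{proof}

We fix such an $a<1$ and regard $\sigma_S$ as a function on $X$, equal to $\infty$ outside $U_S$. Put
\[
V_S=\{x\in U_S:\sigma_T(x)>a/2\text{ for all }T<S\}.
\]
By (3) this is the part of $U_S$ over a subset $Y_S'\subset Y_S$. Put $S'=Y_S'\cap\mathring S$.

If $(y,w)\in Y_S$ and $y$ tends to the boundary of $E_S^+$, then $w\to0$. So the corresponding points of $X$ subconverge to a point of some $\mathring T$ with $T<S$, near which $\sigma_T<a/2$. It follows that the $V_S$ are open and that the closure of $Y_S'$ is a compact subset of $E_S^+\times[0,\infty)$. The $V_S$ cover $X$, since $x\in V_S$ when $S$ is minimal with $\sigma_S(x)\leq a/2$. Applying (3) to the faces between $T$ and $S$ gives
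\begin{equation}\label{e:overlap}
U_T\cap V_S\subset Y_T^+\times V_{S/T}\qquad(T<S).
\end{equation}

\subsection{Handles}

Let $P_S$ be the closure of $\mathring S$, embedded in a power of $[0,\infty]$ by the ratios $x_i/x_j$. For each ordering $i_0,\dots,i_d$ of the vertices, the functions $t_l=x_{i_l}/x_{i_{l-1}}$, where finite, form a chart onto $[0,\infty)^d$. These charts make $P_S$ a manifold with corners, the permutohedron. The cubes $[0,1]^d$ in the charts subdivide $P_S$ and make it a polyhedron. It is a cone over its boundary, with apex $(1,\dots,1)$.

For each $T<S$ there is a facet of $P_S$ on which $x_j/x_i=0$ for $i\in T$ and $j\notin T$. It equals $P_T\times P_{S/T}$, both smoothly and as a cubical complex. Facets intersect precisely when their faces $T$ form a chain. The identity of $\mathring S$ extends to a map $P_S\to S$, which on this facet is induced by $P_T\to T$.

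We define a polyhedron $\hat X$ by induction on the dimension, starting with $\hat\emptyset=\emptyset$. Put
\[
D_S=\bar C\hat L_S,\qquad N_S=P_S\times D_S.
\]
Then $\hat X$ is the union of the \emph{handles} $N_S$, where for $T<S$ we identify
\[
(P_T\times P_{S/T})\times D_S\subset N_S\quad\text{with}\quad P_T\times(P_{S/T}\times D_S)\subset P_T\times\hat L_T\subset N_T.
\]
The maps $N_S\to P_S\to S$ combine to a map $p\colon\hat X\to X$.

\begin{lem}\label{l:handles}
\leavevmode
\begin{enumerate}
\item There is a PL homeomorphism $\hat X\to X$ that commutes with all simplicial automorphisms.
\item For $T<S$ the preimage of $U_T\cap S$ in $P_S$ is diffeomorphic to $Y_T\times P_{S/T}$. Consequently
\[
p^{-1}(U_T)=(\mathring T\times D_T)\cup_{\mathring T\times\hat L_T}(Y_T\times\hat L_T).
\]
These descriptions correspond to each other under Lemma \ref{l:tubes}(3).
\end{enumerate}
\end{lem}

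\begin{proof}
(1) A set of handles has a common point precisely if its simplices form a chain $c=(S_0<\dots<S_k)$. The intersection is then
\[
N_c=P_{S_0}\times P_{S_1/S_0}\times\dots\times P_{S_k/S_{k-1}}\times D_{S_k}.
\]
As a product of cones, $N_c$ is a cone, equivariantly for the stabilizer of $c$. Its base is the union of the $N_{c'}$ with $c'\supsetneq c$. The chains are also the simplices of the barycentric subdivision of $X$. Their dual cones $c^*$ cover $X$ and intersect in the same pattern, and $c^*$ is the cone over the union of the $(c')^*$ with $c'\supsetneq c$. So we obtain compatible equivariant PL homeomorphisms $N_c\to c^*$ by conical extension, beginning with the longest chains.

(2) By \eqref{e:dominant} the preimage is covered by the charts whose orderings begin with the $k$ vertices of $T$. There $t_1,\dots,t_{k-1}$ are positive, and $t_{k+1},\dots,t_d$ form a chart of $P_{S/T}$. Scale $x=y+w\xi$ so that $x_{i_0}=1$. Then
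\[
w=t_1\cdots t_k\,\nu,\qquad y_i=x_i+w\nu_i\quad(i\in T),
\]
where $\nu>0$ and the $\nu_i$ are smooth functions of $t_{k+1},\dots,t_d$. These equations can be solved smoothly for $t_1,\dots,t_k$. So the coordinates $(y,w,\xi)$ on $U_T\cap\mathring S$ extend to the required diffeomorphism. Its compatibility with the facets and with Lemma \ref{l:tubes}(3) follows by continuity from the open simplices.
\end{proof}

\subsection{Opening up a tube}\label{s:open}

Let $m(S)\geq1$. We modify the pair $(g,w)=(g_{Y_S},w_S)$ so that a handle can be attached along $\mathring S$, and we drop the index $S$ from $\rho$ and $\sigma$. The modification depends on small parameters $\eta>0$ and $0<\delta<a/4$. Put
\[
F(\sigma)=\eta^2\cos\sigma+(1-\eta)\sin\sigma=\lambda\sin(r_0+\sigma),
\]
where $\lambda^2=(1-\eta)^2+\eta^4<1$ and $\tan r_0=\eta^2/(1-\eta)$. Let $b$ be the projection to $\mathring S$ along the gradient lines of $\sigma$. Then $(b,\sigma)$ are coordinates on a neighborhood of $\mathring S$, which contains $\overline{Y_S'}\cap\{\sigma\leq\delta\}$ for small $\delta$.

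Fix a cutoff $\beta$ that is $1$ on $[0,a/4]$ and $0$ on $[a/2,\infty)$. Let $\chi$ be a logarithmic cutoff with values in $[0,1]$ that is $1$ near $0$, vanishes on $[\delta,\infty)$, and satisfies $|\sigma\chi'|,|\sigma^2\chi''|\leq\delta$. Interpolation by such cutoffs is a standard device, cf.\ \cite{BH}. Define
\begin{align*}
g_0&=b^*g_S+\rho(b)^2d\sigma^2, & w_0&=\rho(b)F(\sigma),\\
g_1&=g, & w_1&=w+\beta(\sigma)(\eta^2\rho-\eta w),\\
g_S^*&=\chi(\sigma)g_0+(1-\chi(\sigma))g_1, & w_S^*&=\chi(\sigma)w_0+(1-\chi(\sigma))w_1.
\end{align*}
Thus $(g_S^*,w_S^*)$ equals $(g_0,w_0)$ near $\sigma=0$ and $(g,w)$ for $\sigma\geq a/2$.

\begin{lem}\label{l:open}
Let $0<\kappa<1$. For every sufficiently small $\eta$ there is a $\kappa'$ with $\max(\kappa,\lambda^2)<\kappa'<1$ such that, for all sufficiently small $\delta$, the pair $(g_S^*,w_S^*)$ has type $(\kappa,\kappa')$ on $Y_S'$. If $T<S$ and the same parameters are used for $S/T$, then
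\begin{equation}\label{e:natural}
g_S^*=g_{Y_T}+w_T^2g_{S/T}^*,\qquad w_S^*=w_Tw_{S/T}^*
\end{equation}
on $Y_S'\cap(Y_T^+\times Y_{S/T})$, and $b_S=\mathrm{id}\times b_{S/T}$ there for $\sigma\leq\delta$.
\end{lem}

\begin{proof}
For $\sigma\leq a/4$ the function $w_1=(1-\eta)w+\eta^2\rho(y)$ is positive, concave and homogeneous, with $|Dw_1|^2\leq\lambda^2$. So Lemma \ref{l:concave} applies there. On the compact set $\overline{Y_S'}\cap\{\sigma\geq a/4\}$ we have $w>0$, $\nabla^2w=-wg$ and $|\nabla w|^2+w^2=1$, and $w_1\to w$ in $C^2$ as $\eta\to0$. Hence for small $\eta$ there is a $\kappa'$ in the stated range such that $(g_1,w_1)$ has type $(\kappa,\kappa')$ on $\overline{Y_S'}$.

Let $h$ be a $2$-sphere of curvature $\kappa'$. With $r=r_0+\sigma$ we have
\begin{equation}\label{e:collar}
g_0+w_0^2h=g_S+\rho(b)^2\bigl(dr^2+\sin^2(r)\lambda^2h\bigr).
\end{equation}
The metric in parentheses has $\Rm\geq1$ because $\lambda^2<\kappa'$. The pair $(g_S,\rho)$ has type $(\kappa,1)$ by Lemma \ref{l:concave}. So \eqref{e:collar} has $\Rm>\kappa$, which means that $(g_0,w_0)$ has type $(\kappa,\kappa')$ too.

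In the coordinates $(b,\sigma)$ the metric $g$ has the form $g_\sigma+|\nabla\sigma|^{-2}d\sigma^2$, and $|\nabla\sigma|^{-1}=\rho$ at $\sigma=0$. The reflection $w\mapsto-w$ of the ambient sphere shows that $g_\sigma$, $|\nabla\sigma|$ and $\rho$ are even in $\sigma$. Since $w_1=\rho\cdot(\eta^2+(1-\eta)\sigma)$ for small $\sigma$, we get
\[
g_1-g_0=O(\sigma^2),\qquad w_1-w_0=O(\sigma^2).
\]
By the bounds on $\chi$, the $2$-jet of $(g_S^*,w_S^*)$ at a point $(b,\sigma)$ with $\sigma\leq\delta$ is therefore within $O(\delta)$ of a convex combination of the $2$-jets of the two pairs at $(b,0)$. These two jets agree to first order, and the expressions in \eqref{e:type} are affine in the second derivatives. So their convex combinations satisfy \eqref{e:type}, and the first claim follows by compactness.

On $Y_T^+\times Y_{S/T}$ the metric is a warped product and $\sigma$ depends only on the second factor. Hence the gradient lines of $\sigma$ are those of that factor, and $b_S=\mathrm{id}\times b_{S/T}$. By Lemma \ref{l:tubes}(3) both pairs $(g_0,w_0)$ and $(g_1,w_1)$ then satisfy \eqref{e:natural}, and so does their interpolation.
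\end{proof}

\section{Proof of the main results}

\subsection{Positively curved complexes}

Let $X$ and $\Lambda$ be as in Theorem \ref{C}.

\begin{lem}\label{l:metric}
The polyhedron $\hat X$ has a compatible $\Lambda$-invariant structure of a closed small Riemannian orbifold with $\Rm>0$.
\end{lem}

\begin{proof}
We first choose the constants, in order of decreasing codimension. Put $\kappa_n=\frac12$. For $m=n-1,\dots,1$ apply Lemma \ref{l:open} with $\kappa=\kappa_{m+1}$ to the finitely many simplices of codimension $m$ in $X$ and its links. This gives common parameters $\eta_m,\delta_m$, the associated numbers $\lambda_m,r_{0,m}$, and $\kappa_m=\kappa'$. Thus
\[
\kappa_n<\dots<\kappa_1<1,\qquad\lambda_m^2<\kappa_m.
\]
One more smallness condition on the last parameters $\eta_1,\delta_1$ is imposed below.

We now go through the simplices $R$ of $X$ in order of increasing codimension $m=m(R)$, ending with $R=\emptyset$. We construct the following data, equivariantly under $\Lambda$.
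\begin{enumerate}
\item[(a)] A compatible closed small orbifold structure on $\hat L_R$ in which the handles are smoothly embedded orbifolds with corners, and a metric $h_R$ on it with $\Rm>\kappa_m$.
\item[(b)] If $R\neq\emptyset$, a compatible small orbifold structure on $D_R$ with boundary $\hat L_R$, and a metric $g_{D_R}$ with $\Rm\geq1$ which near the boundary is $dr^2+\sin^2(r)\lambda_m^2h_R$, $r\leq r_{0,m}$.
\end{enumerate}
For $m=0$ there is nothing to do. For $m=1$ the space $\hat L_R$ consists of two points, and we take $D_R=[-r_{0,1},r_{0,1}]$. Let $m\geq2$.

\emph{Construction of }(a). Let $S,T$ denote nonempty simplices of the complex $L_R$. Their links have already been treated. By Lemma \ref{l:handles}, $\hat L_R$ is covered by the open sets
\[
p^{-1}(V_S)=(S'\times D_S)\cup(Y_S'\times\hat L_S).
\]
On the two pieces we use the metrics
\begin{equation}\label{e:metric}
g_S+\rho_S^2\,g_{D_S}\qquad\text{and}\qquad g_S^*+(w_S^*)^2h_S.
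\end{equation}
If $m(S)=0$, there is only the first piece, and it is round. Otherwise both metrics are given near the common boundary by \eqref{e:collar} with $h=h_S$, for $r\leq r_0$ and $r\geq r_0$ respectively. So the coordinates $(b,r)$ make $p^{-1}(V_S)$ a small Riemannian orbifold without boundary. By Lemmas \ref{l:concave} and \ref{l:open}, both pieces have $\Rm>\kappa_{m(S)+1}\geq\kappa_m$.

By Lemma \ref{l:tubes}(2) we have to compare these structures only over $V_T\cap V_S$ with $T<S$. There $\sigma_T>a/2$. So the structure coming from $T$ is that of $Y_T^+\times\hat L_T$ with the metric $g_{Y_T}+w_T^2h_T$. By \eqref{e:overlap} the second coordinate lies in $p^{-1}(V_{S/T})$, where $h_T$ was defined by \eqref{e:metric} for $S/T$. By Lemma \ref{l:tubes}(3) and \eqref{e:natural}, substituting this expression for $h_T$ gives exactly \eqref{e:metric} for $S$. The coordinates along the common boundary correspond as well, since $b_S=\mathrm{id}\times b_{S/T}$. Hence the structures agree.

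The handle $N_S$ lies over the sets $V_T$ with $T\leq S$. Over $V_S$ it is $S'\times D_S$. Over $V_T$ with $T<S$ it is $Y_T'\times N_{S/T}\subset Y_T'\times\hat L_T$, by Lemma \ref{l:handles}(2). So by induction it is smoothly embedded. It is subdivided into products of a cube of $P_S$ and a simplex of $D_S$. By (b) these cells lift locally to smooth embeddings, with constant isotropy on each open cell. A fine triangulation of $\hat L_R$ subdividing all these cells shows that the orbifold structure is compatible. No choices were made in this step, so it is equivariant.

\emph{Construction of }(b). The orbifold $\hat L_R$ is connected by Lemma \ref{l:handles}(1). If $m\geq3$, then $\lambda_m^2h_R$ has $\Rm>1$. If $m=2$, then $\hat L_R$ is a circle. As $\eta_1,\delta_1\to0$ its length tends to that of $L_R$, because $r_{0,1}\to0$ and $g_S^*\to g_{Y_S}$ uniformly. Since $\lambda_2<1$, we can choose $\eta_1,\delta_1$ so small that all these circles have length less than $2\pi$ for $\lambda_2^2h_R$.

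In both cases we apply Lemma \ref{l:fill} to $\lambda_m^2h_R$, to $r_{0,m}$, and to the isometry group induced by the stabilizer of $R$. By Section \ref{s:triang} and Lemma \ref{l:cone}, the identity of $\hat L_R$ extends to an equivariant homeomorphism from $D_R=\bar C\hat L_R$ to the resulting orbifold $D$ under which the orbifold structure is compatible. We do this for one simplex in each $\Lambda$-orbit and transport the result to the others.

The lemma is (a) for $R=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{l:metric} and Theorem \ref{t:BW} we have $\hat X=\Sp^{n-1}/\Gamma$, with $\Gamma$ small and $\Lambda=\tilde\Lambda/\Gamma$ acting linearly. By Section \ref{s:triang} there is a $\tilde\Lambda$-equivariant smooth triangulation $Q\to\Sp^{n-1}$ with $Q/\Gamma=\hat X$. Lemmas \ref{l:handles}(1) and \ref{l:cone} give equivariant PL homeomorphisms
\[
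CX\cong C\hat X=CQ/\Gamma\cong\R^n/\Gamma.
\]
Let $A\subset CX$ be the cone over the skeleton $X^{(n-4)}$, and let $A'\subset CX$ correspond to the nonfree orbits of $\Gamma$. Both are subpolyhedra of codimension at least three whose complements are PL manifolds. By general position both complements have the same fundamental group as $CX\setminus(A\cup A')$. Hence $\pi_1(X\setminus X^{(n-4)})\cong\Gamma$.
\end{proof}

\subsection{Normal rotation subgroups of finite groups}\label{s:finite}

We prove Theorem \ref{B} when $H$ is a rotation group and $G$ is finite. We may assume $n\geq2$. Take a $G$-invariant convex polytope around the origin and project the third barycentric subdivision of its boundary to $\Sp^{n-1}$. This gives a triangulation $K$ by spherical simplices such that $X=K/H$ is a simplicial complex \cite[Ch.~III.1]{Br} and $CX=\R^n/H$. The group $G/H$ acts effectively on $X$ by simplicial isometries. If $n=2$, it suffices to map the polygon $X$ to a regular one.

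Let $n\geq3$. The link of the image of a simplex $S$ of $K$ is the unit sphere of $E_S^\perp$ divided by the stabilizer $H_S$, which fixes $S$ pointwise. For $m(S)=1$ it consists of two points, since $H$ contains no reflection. For $m(S)=2$ it is a circle of length $2\pi/|H_S|$, and for $m(S)\geq3$ it is connected. So $X$ is a positively curved complex.

The space $\Sp^{n-1}\setminus K^{(n-4)}$ is simply connected, and each rotation in $H$ fixes a point of it. As $H$ is generated by these elements, the quotient $X\setminus X^{(n-4)}$ is simply connected by Armstrong's theorem \cite{Ar}. Thus Theorem \ref{C} applies with $\Lambda=G/H$ and $\Gamma=1$, which is the claim.

\subsection{Normal rotation subgroups of compact groups}\label{s:compact}

Now let $H$ be a rotation group and let $G$ be compact. Let $U$ be a nontrivial isotypic component of $\R^n$ under $H$. The centralizer of $H$ in $\Or(U)$ is $\Or_l$, $\mathrm U_l$ or $\mathrm{Sp}_l$. Some rotation $\gamma\in H$ acts nontrivially on $U$, and the rank of $\gamma-1$ on $U$ is then at least $l$, $2l$ or $4l$ respectively. So the centralizer is $\Or_1$, $\Or_2$ or $\mathrm U_1$.

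In the last two cases its identity component is a circle, which defines a complex structure on $U$ up to sign. Every rotation in $H$ that is nontrivial on $U$ is then a unitary reflection of $U$ and is trivial on $U^\perp$. Hence
\[
\R^n=\Fix(H)\oplus U_0\oplus U_1\oplus\dots\oplus U_k,\qquad H=H_0\times H_1\times\dots\times H_k,
\]
where $H_0<\Or(U_0)$ is a rotation group with finite centralizer, and $H_i$ is a unitary reflection group on the isotypic component $U_i$ for $i\geq1$.

The group $G$ preserves $\Fix(H)$ and $U_0$. Its image in $\Or(U_0)$ normalizes $H_0$ and is therefore finite, so Section \ref{s:finite} linearizes its action on $U_0/H_0$. It permutes the other $U_i$ by linear or antilinear isometries.

For $i\geq1$ let $I_i$ be the space of $H_i$-invariant complex polynomials on $U_i$ that vanish at $0$. Let $W_i$ be the orthogonal complement of $I_i^2$ in $I_i$ for the $L^2$ product on the unit sphere. By Chevalley's theorem \cite{Ch} a homogeneous basis of $W_i$ freely generates the algebra of invariants, and evaluation $U_i/H_i\to\mathrm{Hom}_\Co(W_i,\Co)$ is a homeomorphism (cf.\ \cite[Sect.~6.2]{La16}). If $\gamma\in G$ maps $U_i$ to $U_j$, then it maps $W_i$ to $W_j$ by $f\mapsto f\circ\gamma^{-1}$, or by $f\mapsto\overline{f\circ\gamma^{-1}}$ in the antilinear case. So $G$ acts real linearly on $\bigoplus_i\mathrm{Hom}_\Co(W_i,\Co)$, and evaluation is equivariant.

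Taking the product of all factors and choosing an invariant inner product proves the claim. The kernel of the representation is $H$, because $G/H$ acts effectively on $\R^n/H$.

\subsection{Groups with reflections}

Let $\alpha$ be the representation obtained above for a rotation group $H\triangleleft G$. The fixed set of $\gamma\in G$ in $\R^n/H$ is the image of the union of the spaces $\Fix(\gamma')$ with $\gamma'\in\gamma H$. Hence
\begin{equation}\label{e:fix}
\dim\Fix(\alpha(\gamma))=\max_{\gamma'\in\gamma H}\dim\Fix(\gamma').
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{B}]
Suppose that $H$ contains a reflection. All reflections in $H$ agree modulo $H_{\rot}$, so this subgroup has index two. It is normal in $G$, and we linearize the action of $G$ on $\R^n/H_{\rot}$. By \eqref{e:fix} the image of $H$ is generated by a reflection, say in $\R^{n-1}$. It is normal in the image of $G$, which therefore preserves the splitting $\R^{n-1}\times\R$. Composing with $(x,t)\mapsto(x,|t|)$ and restricting the representation to $\R^{n-1}$ proves the claim.
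\end{proof}

\subsection{Arbitrary finite groups}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Section \ref{s:finite} to $H=G_{\rot}$ and put $\bar G=\alpha(G)\cong G/G_{\rot}$. Then $\R^n/G$ is PL homeomorphic to $\R^n/\bar G$. If $\alpha(\gamma)$ were a rotation, then $\gamma H$ would contain a rotation by \eqref{e:fix}. This would give $\gamma\in H$ and $\alpha(\gamma)=1$, a contradiction. Likewise \eqref{e:fix} shows that $\alpha(\gamma)$ is a reflection if and only if $\gamma H$ contains one. Uniqueness is Lemma \ref{l:unique}.
\end{proof}

\section{Towards a global statement}

Let $\mathcal O$ be an orbifold whose local groups are rotation groups, so that its underlying space is a PL manifold. Theorem \ref{B}, applied to normalizers, turns the bundle of normal cones along each stratum of $\mathcal O$ into a vector bundle. This suggests that the underlying PL manifold admits a compatible smooth structure. We have not proved this. It would require fitting together the linearizations along different strata, for instance by a version of Lemma \ref{l:metric} for families of links.

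\begin{thebibliography}{LMPS}

\bibitem[Ar]{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968).

\bibitem[BC]{BC} R. H. Bamler and E. Cabezas-Rivas, \emph{Smoothing polyhedral spaces via Ricci flow}, as cited in \cite{FLS}.

\bibitem[BCW]{BCW} R. H. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).

\bibitem[BH]{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).

\bibitem[BW]{BW} C. B\"ohm and B. Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008).

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CZ]{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

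\bibitem[Ch]{Ch} C. Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. 77 (1955).

\bibitem[De]{De} A. Deruelle, \emph{Smoothing out positively curved metric cones by Ricci expanders}, Geom. Funct. Anal. 26 (2016).

\bibitem[FLS]{FLS} L. Flower, M.-C. Lee and F. Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

\bibitem[GW]{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ convex functions and manifolds of positive curvature}, Acta Math. 137 (1976).

\bibitem[Ha86]{Ha86} R. S. Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem[Ha88]{Ha88} R. S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988).

\bibitem[Ha95]{Ha95} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995).

\bibitem[La16]{La16} C. Lange, \emph{Characterization of finite groups generated by reflections and rotations}, J. Topol. 9 (2016), arXiv:1509.06771.

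\bibitem[La19]{La19} C. Lange, \emph{When is the underlying space of an orbifold a manifold?}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[LM]{LM} C. Lange and M. A. Mikha\^ilova, \emph{Classification of finite groups generated by reflections and rotations}, Transform. Groups 21 (2016).

\bibitem[LMPS]{LMPS} N. Lebedeva, V. Matveev, A. Petrunin and V. Shevchishin, \emph{Smoothing 3-dimensional polyhedral spaces}, Electron. Res. Announc. Math. Sci. 22 (2015).

\bibitem[Lu]{Lu} P. Lu, \emph{A local curvature bound in Ricci flow}, Geom. Topol. 14 (2010).

\bibitem[MS]{MS} J. Meier and E. Scott, \emph{Equivariant trisections for group actions on four-manifolds}, arXiv:2501.17999.

\bibitem[Mi]{Mi} M. A. Mikha\^ilova, \emph{On the quotient space modulo the action of a finite group generated by pseudoreflections}, Izv. Akad. Nauk SSSR Ser. Mat. 48 (1984).

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, 2007.

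\bibitem[Mu]{Mu} J. R. Munkres, \emph{Elementary differential topology}, revised ed., Ann. of Math. Studies 54, 1966.

\bibitem[Pr]{Pr} D. Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. 34 (1967).

\bibitem[dR]{dR} G. de Rham, \emph{Reidemeister's torsion invariant and rotations of $S^n$}, in: Differential Analysis (Bombay Colloquium), Oxford Univ. Press, 1964.

\bibitem[Ro]{Ro} M. Rothenberg, \emph{Torsion invariants and finite transformation groups}, Proc. Sympos. Pure Math. 32, Part 1 (1978).

\bibitem[SS]{SS} F. Schulze and M. Simon, \emph{Expanding solitons with non-negative curvature operator coming out of cones}, Math. Z. 275 (2013).

\end{thebibliography}

\end{document}
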